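\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{flushleft}
{\Large\textbf{The smallest multistable zero-one reaction networks: an elementary proof}}\\[6pt]
Claude. Autonomous unpublished manuscript
\end{flushleft}

\section*{Abstract}
A reaction network is zero-one if each of its stoichiometric coefficients is $0$ or $1$. Jiao, Tang and Zeng showed that such a network needs three species to have two nondegenerate positive steady states in one compatibility class. With three species it needs dimension three and five reactions, and six reactions if both states are to be stable. Their proof uses degree theory, real algebraic geometry, and a computer analysis of more than sixty thousand networks. We give short proofs, checkable by hand, of all three of their main theorems: 1.~the classification of one-dimensional zero-one networks; 2.~the alternative between degeneracy and uniqueness of positive steady states in dimension two, which we extend from three species to any number; 3.~the sharp bounds of five and six reactions. The main tools are a weighted median and the affine relation among five vertices of a cube.

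\section*{Author summary}
A biochemical switch needs two stable steady states. The size of the smallest zero-one switch was first found by a long computation. Here we explain that size by one observation: a zero-one reaction can only consume a species that is among its reactants, and can only produce a species that is not. We apply this rule to the ratios of the reaction rates at two steady states. No list of networks and no software is needed.

\section{Introduction}
Multistability can be inherited by a reaction network from suitable subnetworks \cite{BP}, so the minimal networks with this property are of particular interest. For zero-one networks, which include many models of cell signalling, the minimal size was determined by Jiao, Tang and Zeng \cite{JTZ}. Two central steps of their proof are exhaustive computations. This leaves the following question.

\begin{question}\label{q}
Is there a short structural reason why smaller zero-one networks cannot be multistable?
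\end{question}

Several related results are known. Tang and Wang \cite{TW} determined the signs of the principal minors of orders one and two of the Jacobian matrix at a positive steady state of a zero-one network. Tang, Wang and Zhang \cite{TWZ} listed by computer the degenerate two-dimensional zero-one networks with at most three species, and Chen and Tang \cite{CT} characterized the degenerate two-dimensional zero-one networks with any number of species. Closest to our three-dimensional argument is the work of Tang and Zhang \cite{TZ}. For three-dimensional three-species zero-one networks that are \emph{quadratic}, they proved by elimination that the Jacobian determinant alternates in sign along the nondegenerate positive steady states. They then classified the multistable quadratic networks with six reactions by computer. For general networks, bounds on the number of steady states in terms of affine relations among the reactants are given by Banaji, Boros and Hofbauer \cite{BBH} and by Banaji and Feliu \cite{BF}; see also the Descartes rules for circuits in \cite{BD,BDF}. To our knowledge, no computer-free proof of the full result of \cite{JTZ} has appeared.

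We answer Question~\ref{q} by proving the following statements from the definitions.
\begin{itemize}
\item[\bf(1)] In dimension one, a compatibility class contains at most one positive steady state. This state is stable, and explicit inequalities decide whether it exists (Theorem~\ref{thm:one}).
\item[\bf(2)] In dimension two, with any number of species, either all positive steady states are degenerate, or each of them is stable and is the only one in its class (Theorem~\ref{thm:two}).
\item[\bf(3)] In dimension three with three species, nondegenerate multistationarity needs five reactions and multistability needs six. Both bounds are attained (Theorem~\ref{thm:three}).
\end{itemize}
These are Theorems 2--4 of \cite{JTZ}, except that (2) is proved there for at most three species. Table~\ref{tab} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|p{6.3cm}|p{5.3cm}|}
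\hline
Dimension & Proof in \cite{JTZ} & Proof here\\ \hline
one & dissipativity, boundary analysis, Brouwer degree & a decreasing function of one variable\\ \hline
two & classification of maximum networks, computer check of subnetworks, degree theory, discriminant varieties, inheritance & a formula for $2\times2$ minors and a weighted median\\ \hline
three & enumeration of $65440$ networks, real root classification for $39233$ of them & a determinant identity and three possible affine relations\\ \hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

We now outline the arguments and the ideas they borrow. First, in dimension one, the vector field on a class is described by a single decreasing function.

Second, in dimension two, two steady states in one class give each species a position on a line and a weight. Evaluating the steady-state equations at a weighted median shows that the two vectors of reaction rates are proportional (Lemma~\ref{lm:median}). The counting step is that of the median voter theorem \cite{Black,GS}. A rescaling familiar from injectivity theory \cite{CF,MFR} then produces a degenerate steady state, and one degenerate steady state forces all to be degenerate (Lemma~\ref{lm:dichotomy}). The signs of the minors used in this last step are those found in \cite{TW}. We rederive them in a form which shows that their vanishing depends only on the network.

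Third, with three species and five reactions, the rate vectors at two nondegenerate steady states form a basis of the kernel of the stoichiometric matrix. In this basis both Jacobian determinants can be read off from the affine relation among the five reactants. This is the viewpoint of Gale duality \cite{BF,BD}. The reactants are vertices of a cube, so there are only three possible relations, and we find that the two determinants have opposite signs (Lemma~\ref{lm:opposite}).

Section~\ref{sec:back} fixes the notation. Section~\ref{sec:results} states the theorems, gives the examples attaining the bounds, and deduces Theorem~\ref{thm:three} from Lemma~\ref{lm:opposite}. Section~\ref{sec:methods} contains the remaining proofs. No proof depends on a cited result.

\section{Background}\label{sec:back}
We use the terminology of \cite{JTZ}, recalling networks in Section~\ref{sec:crn} and steady states in Section~\ref{sec:mm}.

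\subsection{Chemical reaction networks}\label{sec:crn}
A \emph{network} $G$ has species $X_1,\dots,X_s$ and reactions
\[
\alpha_{1j}X_1+\dots+\alpha_{sj}X_s\xrightarrow{\kappa_j}\beta_{1j}X_1+\dots+\beta_{sj}X_s,\qquad j=1,\dots,m.
\]
Here $\kappa_j>0$, and the \emph{reactant} $\alpha_j=(\alpha_{ij})_i\in\mathbb Z_{\ge0}^s$ differs from the \emph{product} $\beta_j=(\beta_{ij})_i\in\mathbb Z_{\ge0}^s$. Let $\cY$ and $\cN$ be the $s\times m$ matrices with columns $\alpha_j$ and $\beta_j-\alpha_j$, respectively. The \emph{dimension} of $G$ is the dimension of $S:=\operatorname{im}\cN$. The mass-action equations are
\[
\dot x=f(\kappa,x):=\cN v(\kappa,x),\qquad v_j(\kappa,x):=\kappa_jx^{\alpha_j}=\kappa_j\prod_i x_i^{\alpha_{ij}}.
\]
For a matrix $W$ whose rows form a basis of $S^\perp$, the \emph{compatibility classes} are the sets $\cP_c:=\{x\in\R^s_{\ge0}\mid Wx=c\}$. Two points of one class differ by a vector in $S$.

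The network is \emph{zero-one} if all $\alpha_{ij},\beta_{ij}\in\{0,1\}$. Then $\cN_{ij}\ge0$ when $\alpha_{ij}=0$, and $\cN_{ij}\le0$ when $\alpha_{ij}=1$. We record this \emph{sign rule} as
\begin{equation}\label{eq:sign}
\cN_{ij}=\varepsilon_{ij}|\cN_{ij}|,\qquad\text{where }\ \varepsilon_{ij}:=1-2\alpha_{ij}\in\{1,-1\}.
\end{equation}
For vectors, the product $v\circ r$, the reciprocal $1/r$ and the logarithm are taken entrywise, and $\one$ is the all-ones vector.

\subsection{Multistationarity and multistability}\label{sec:mm}
A \emph{positive steady state} for $\kappa$ is a point $x\in\R^s_{>0}$ with $f(\kappa,x)=0$. The Jacobian matrix $J=\Jac_f(\kappa,x)$ maps $\R^s$ into $S$, so
\begin{equation}\label{eq:char}
\det(\lambda I-J)=\lambda^{s-\dim S}\det(\lambda I-J|_S).
\end{equation}
The steady state is \emph{nondegenerate} if $J|_S$ is invertible. It is \emph{stable} if, in addition, the nonzero eigenvalues of $J$ have negative real parts. By \eqref{eq:char}, stability means that all eigenvalues of $J|_S$ have negative real parts.

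The network admits \emph{multistationarity} if, for some $\kappa$, some class contains two positive steady states. It admits \emph{nondegenerate multistationarity} if both can be chosen nondegenerate, and \emph{multistability} if both can be chosen stable.

\section{Results}\label{sec:results}
The first theorem needs some notation. Let $G$ be a one-dimensional zero-one network, with species labelled so that the last row of $\cN$ is nonzero. There is a vector $a\in\{0,1,-1\}^s$ with $a_s=1$ such that each column of $\cN$ is $a$ or $-a$. We describe $\cP_c$ by the conservation laws $x_i=a_ix_s+c_i$ for $i<s$. Let $\cJ_1$, $\cJ_2$ and $\cJ_3$ be the sets of indices $i<s$ with $a_i=1$, $a_i=-1$ and $a_i=0$, respectively.

\begin{theorem}\label{thm:one}
Let $G$ be a one-dimensional zero-one network, $\kappa\in\R^m_{>0}$ and $c\in\R^{s-1}$.
\begin{enumerate}[(I)]
\item If only one of $a$ and $-a$ is a column of $\cN$, then there is no positive steady state.
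\item Suppose that both are columns, that is, the nonzero rows of $\cN$ change sign. If
\begin{equation}\label{eq:region}
c_k>0\ \text{ for all }k\in\cJ_2\cup\cJ_3,\qquad c_i+c_k>0\ \text{ for all }(i,k)\in\cJ_1\times\cJ_2,
\end{equation}
then $\cP_c$ contains exactly one positive steady state, and it is stable. If \eqref{eq:region} fails, then $\cP_c$ contains no positive steady state.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two}
Let $G$ be a two-dimensional zero-one network with any number of species. Either all its positive steady states, for all rate constants, are degenerate, or $G$ admits no multistationarity and all its positive steady states are stable.
\end{theorem}

\begin{theorem}\label{thm:three}
Among the three-dimensional zero-one networks with three species,
\begin{enumerate}[(I)]
\item the least number of reactions of a network admitting nondegenerate multistationarity is five;
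\item the least number of reactions of a network admitting multistability is six.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that such a network has at most five reactions and has two nondegenerate positive steady states for some $\kappa$. By Lemma~\ref{lm:opposite} in Section~\ref{sec:three}, it has exactly five reactions, and the Jacobian determinant is positive at one of the two states. That state is not stable, because a real $3\times3$ matrix whose eigenvalues have negative real parts has negative determinant. This proves both lower bounds. Example~\ref{ex} shows that they are attained.
\end{proof}

\begin{example}\label{ex}
Let $G_6$ be the network
\begin{align*}
&X_1+X_2\xrightarrow{\kappa_1}X_3, && X_1+X_3\xrightarrow{\kappa_4}X_1+X_2+X_3,\\
&X_3\xrightarrow{\kappa_2}0, && X_2+X_3\xrightarrow{\kappa_5}X_1+X_2+X_3,\\
&0\xrightarrow{\kappa_3}X_3, && X_1+X_2+X_3\xrightarrow{\kappa_6}X_1+X_2,
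\end{align*}
and let $G_5$ consist of reactions $1$--$5$. Both are zero-one and three-dimensional. The network $G_5$ and its rate constants below are taken from \cite[Example 4]{JTZ}. We add the sixth reaction to obtain the cubic of Schl\"ogl's model \cite{Sch}.

Take $\kappa_1=\kappa_4=\kappa_5=k$, and put $\kappa_6=0$ in the case of $G_5$. Then
\[
f=\bigl(kx_2(x_3-x_1),\ \ kx_1(x_3-x_2),\ \ \kappa_3-\kappa_2x_3+kx_1x_2-\kappa_6x_1x_2x_3\bigr)^\top .
\]
The positive steady states are the points $(t,t,t)$, where $t$ is a positive root of
\[
q(t):=\kappa_3-\kappa_2t+kt^2-\kappa_6t^3.
\]
At such a point the Jacobian matrix has the eigenvector $(1,-1,0)^\top$, with eigenvalue $-kt$. It also preserves the plane with basis $(1,1,0)^\top$, $(0,0,1)^\top$, and acts there by
\[
\begin{pmatrix}-kt&kt\\ 2kt-2\kappa_6t^2&-\kappa_2-\kappa_6t^2\end{pmatrix}.
\]
This matrix has negative trace and determinant $-kt\,q'(t)$. So the steady state is nondegenerate if $q'(t)\neq0$, and stable if $q'(t)<0$.

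For $G_5$, the choice $(k,\kappa_2,\kappa_3)=(1,3,2)$ gives $q=(t-1)(t-2)$, hence two nondegenerate positive steady states. For $G_6$, the choice $(k,\kappa_2,\kappa_3,\kappa_6)=(6,11,6,1)$ gives $q=-(t-1)(t-2)(t-3)$, so $(1,1,1)$ and $(3,3,3)$ are both stable.
\end{example}

The dimension never exceeds the number of species, so the three theorems combine as follows.

\begin{corollary}
A zero-one network admitting nondegenerate multistationarity has dimension at least three. The fewest species for which a zero-one network admits nondegenerate multistationarity, or multistability, is three. With three species, the fewest reactions are five and six, respectively.
\end{corollary}

\begin{remark}
Three real numbers cannot have pairwise opposite signs. So Lemma~\ref{lm:opposite} also explains the computational finding of \cite{JTZ} that a three-dimensional zero-one network with three species and five reactions has at most two nondegenerate positive steady states. We do not recover their count of $429$ networks with two such states, which is not part of the theorems.
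\end{remark}

\section{Methods}\label{sec:methods}

\subsection{Jacobian matrices of zero-one networks}\label{sec:jac}
We first collect the formulas shared by the later proofs. Differentiating the monomials gives the standard factorization
\begin{equation}\label{eq:jac}
\Jac_f(\kappa,x)=M\bigl(v(\kappa,x)\bigr)\diag(1/x),\qquad M(v):=\cN\diag(v)\,\cY^\top .
\end{equation}
Given two positive steady states $x\ne y$ for the same $\kappa$, we always write
\[
v:=v(\kappa,x),\qquad u:=\log y-\log x\neq0,\qquad r_j:=v_j(\kappa,y)/v_j(\kappa,x).
\]
These vectors satisfy
\begin{equation}\label{eq:pair}
\cN v=\cN(v\circ r)=0,\qquad r_j=e^{\alpha_j\cdot u}\quad(j=1,\dots,m).
\end{equation}
If all $r_j$ are equal, then $\cY^\top u$ is a multiple of $\one$, so $M(v)u$ is a multiple of $\cN v$. Thus
\begin{equation}\label{eq:const}
r_1=\dots=r_m\quad\Longrightarrow\quad M(v)u=0.
\end{equation}

\begin{lemma}\label{lm:dichotomy}
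The positive steady states of a two-dimensional zero-one network, taken over all rate constants, are either all degenerate or all stable.
\end{lemma}

\begin{proof}
Let $x$ be a positive steady state for $\kappa$, and put $v=v(\kappa,x)$, $M=M(v)$ and $J=\Jac_f(\kappa,x)$. From $\alpha_{kj}=(1-\varepsilon_{kj})/2$, $\cN v=0$ and \eqref{eq:sign}, we get
\[
M_{ik}=\sum_j\cN_{ij}v_j\alpha_{kj}=-\frac12\sum_j|\cN_{ij}|\,v_j\,\varepsilon_{ij}\varepsilon_{kj}.
\]
By \eqref{eq:char}, the trace of $J|_S$ is the trace of $J$, and its determinant is the sum of the principal $2\times2$ minors of $J$. Since $J_{ik}=M_{ik}/x_k$, this gives
\begin{align*}
\operatorname{tr}(J|_S)&=-\frac12\sum_{i,j}|\cN_{ij}|\frac{v_j}{x_i}<0,\\
\det(J|_S)&=\frac14\sum_{i<k}\sum_{j,l}|\cN_{ij}\cN_{kl}|\,\bigl(1-\varepsilon_{ij}\varepsilon_{kj}\varepsilon_{il}\varepsilon_{kl}\bigr)\,\frac{v_jv_l}{x_ix_k}.
\end{align*}
The coefficients of the positive numbers $v_jv_l/(x_ix_k)$ are nonnegative and depend only on the network. If they all vanish, every positive steady state is degenerate. Otherwise, at every positive steady state, the planar map $J|_S$ has negative trace and positive determinant, so the state is stable.
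\end{proof}

\subsection{One-dimensional zero-one networks}
In dimension one the positive part of a class is an interval, and we can write down the vector field on it.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
In case (I), $f=\pm\bigl(\sum_jv_j(\kappa,x)\bigr)a$, which is nonzero at every positive point.

In case (II), the class $\cP_c$ lies on the line $x(t)=(c_1,\dots,c_{s-1},0)^\top+ta$. The point $x(t)$ is positive exactly when $c_k>0$ for all $k\in\cJ_3$ and $t_-<t<t_+$, where
\[
t_-:=\max\bigl(\{0\}\cup\{-c_i\mid i\in\cJ_1\}\bigr),\qquad t_+:=\min\bigl(\{\infty\}\cup\{c_k\mid k\in\cJ_2\}\bigr).
\]
Hence $\cP_c$ has a positive point if and only if \eqref{eq:region} holds. Assume that it holds.

By \eqref{eq:sign}, the reactant of a reaction with column $a$ contains all species indexed by $\cJ_2$ and none indexed by $\cJ_1\cup\{s\}$. For column $-a$ the reverse is true. The species indexed by $\cJ_3$ have constant positive concentrations on $\cP_c$. So there are constants $K,K'>0$ with
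\[
f(\kappa,x(t))=g(t)\,a,\qquad g(t):=K\prod_{k\in\cJ_2}(c_k-t)-K'\,t\prod_{i\in\cJ_1}(t+c_i).
\]
All the linear factors are positive on $(t_-,t_+)$, so $g'<0$ there. At $t_-$ only the second term vanishes, so $g(t_-)>0$. If $t_+<\infty$, then only the first term vanishes at $t_+$, so $g(t_+)<0$. If $t_+=\infty$, then $g(t)\to-\infty$ as $t\to\infty$. Therefore $g$ has exactly one zero $t$ in $(t_-,t_+)$. Finally, $\Jac_f(\kappa,x(t))\,a=g'(t)\,a$, so this steady state is stable.
\end{proof}

\subsection{Two-dimensional zero-one networks}
In view of Lemma~\ref{lm:dichotomy}, we only have to show that multistationarity produces a degenerate steady state for some rate constants. The main step is the next lemma.

\begin{lemma}\label{lm:median}
Let $x\neq y$ be positive steady states of a two-dimensional zero-one network, for the same $\kappa$ and in the same class. Then $r_1=\dots=r_m$.
\end{lemma}

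\begin{proof}
Put $d:=y-x$. Then $d_i$ and $u_i$ have the same sign for every $i$. Complete $d$ to a basis $d,h$ of $S$, write the $j$-th column of $\cN$ as $\mu_jd+\nu_jh$, and define the affine functions
\[
\ell_j(t):=\mu_j+\nu_jt\qquad(t\in\R).
\]
Each $\ell_j$ has at most one zero, because the columns are nonzero. The $\ell_j$ have no common zero, because the columns span $S$. For each $i$ with $d_i\ne0$, place a weight $|u_i|$ at the point $t_i:=h_i/d_i$, and note that $\cN_{ij}=d_i\,\ell_j(t_i)$. We will show that the numbers
\[
\theta_j:=\sum_{i:\,d_i\ne0}\varepsilon_{ij}u_i=\one\cdot u-2\,\alpha_j\cdot u
\]
all vanish. This suffices, since $r_j=e^{\one\cdot u/2}e^{-\theta_j/2}$. The $i$-th summand of $\theta_j$ is $\pm|u_i|$, and by \eqref{eq:sign} it has the sign of $\ell_j(t_i)$ whenever $\ell_j(t_i)\neq0$.

Let $t$ be a \emph{median}, that is, a point such that each of $(-\infty,t]$ and $[t,\infty)$ carries at least half of the total weight. If $\ell_j(t)\neq0$, then $\ell_j$ has the sign of $\ell_j(t)$ throughout one of these half-lines. The summands of $\theta_j$ with that sign therefore carry at least half of the weight. Hence
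\begin{equation}\label{eq:majority}
\ell_j(t)\,\theta_j\ge0\qquad\text{for all }j,
\end{equation}
and the inequality is strict if $\ell_j(t)\ne0$ and both half-lines carry more than half.

On the other hand, \eqref{eq:pair} says that $\sum_jv_j\ell_j$ and $\sum_jv_jr_j\ell_j$ vanish identically, so
\[
\sum_jv_j\,\ell_j(t)\bigl(1-e^{-\theta_j/2}\bigr)=0.
\]
The $j$-th term has the sign of $\ell_j(t)\theta_j$. So equality holds in \eqref{eq:majority} for every $j$ and every median $t$.

Fix a median $t$. Some $\ell_j(t)$ is nonzero, so one of the two half-lines carries exactly half of the weight. Its complement carries the other half, and the points of that complement close to $t$ are medians too. Thus there are at least two medians. Each $\ell_j$ is nonzero at one of them, and so each $\theta_j$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lm:dichotomy}, it is enough to show that if $G$ admits multistationarity, then it has a degenerate positive steady state for some rate constants. Let $x\neq y$ be positive steady states in one class, and put $d=y-x\in S$. Lemma~\ref{lm:median} and \eqref{eq:const} give $M(v)u=0$. Since $d$ and $u$ have the same signs, there is $z\in\R^s_{>0}$ with $d=z\circ u$. Put $\kappa'_j:=v_j/z^{\alpha_j}$. Then $v(\kappa',z)=v$, so $z$ is a positive steady state for $\kappa'$. By \eqref{eq:jac},
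\[
\Jac_f(\kappa',z)\,d=M(v)\,u=0,
\]
so $z$ is degenerate.
\end{proof}

\subsection{Three-dimensional zero-one networks}\label{sec:three}
Throughout this section, $G$ is a three-dimensional zero-one network with three species. We prove the lemma used for Theorem~\ref{thm:three}.

\begin{lemma}\label{lm:opposite}
Suppose that $m\le5$, and let $x\ne y$ be nondegenerate positive steady states of $G$ for the same $\kappa$. Then $m=5$ and $\det\Jac_f(\kappa,x)\cdot\det\Jac_f(\kappa,y)<0$.
\end{lemma}

We first describe the possible positions of five reactants (Lemma~\ref{lm:cube}) and derive an inequality from them (Lemma~\ref{lm:ineq}). A block determinant then turns that inequality into Lemma~\ref{lm:opposite}. Vertices of the cube $\{0,1\}^3$ are written as strings.

\begin{lemma}\label{lm:cube}
Five distinct vertices of $\{0,1\}^3$ either include the four vertices of a parallelogram, or consist of one vertex, its three neighbours and its antipode.
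\end{lemma}

\begin{proof}
Colour the vertices by the parity of their coordinate sum. For any vertex, the four vertices of the other colour are its three neighbours and its antipode. So if the colours of our five vertices split as $4+1$, the second alternative holds. Otherwise they split as $3+2$. Reflect the cube so that the missing vertex of the majority colour is $111$. Then three of our vertices are $100$, $010$, $001$. Up to a permutation of the coordinates, the other two are $000,110$ or $110,101$. We get a parallelogram from $000+110=100+010$ or from $110+001=101+010$, respectively.
\end{proof}

For $m=5$, define a linear form on $\R^5$ by the $5\times5$ determinant
\[
D(z):=\det\bigl(\,\cY^\top\mid\one\mid z\,\bigr).
\]

\begin{lemma}\label{lm:ineq}
Suppose that $m=5$, and that $v\in\R^5_{>0}$, $u\in\R^3$ and $r$ satisfy \eqref{eq:pair}. Then $D(r)\,D(1/r)\ge0$.
\end{lemma}

\begin{proof}
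We may assume that $(\cY^\top\mid\one)$ has rank four, since otherwise $D=0$. Let $w\in\R^5$ be any nonzero affine relation among the reactants, so that $\sum_jw_j=0$ and $\sum_jw_j\alpha_j=0$. The forms $D$ and $z\mapsto w\cdot z$ have the same kernel, namely the column space of $(\cY^\top\mid\one)$, and hence are proportional. It is therefore enough to prove, for one such $w$, that
\begin{equation}\label{eq:goal}
(w\cdot r)\,\bigl(w\cdot(1/r)\bigr)\ge0 .
\end{equation}
By Lemma~\ref{lm:cube}, after relabelling the reactions we are in one of three cases.

\smallskip\noindent
\emph{Case 1: $\alpha_1=\alpha_2$.} Take $w=(1,-1,0,0,0)$. Then $w\cdot r=0$.

\smallskip\noindent
\emph{Case 2: $\alpha_1+\alpha_2=\alpha_3+\alpha_4$.} Take $w=(1,1,-1,-1,0)$. Since $r_1r_2=r_3r_4$, we have $w\cdot(1/r)=(w\cdot r)/(r_1r_2)$, which gives \eqref{eq:goal}.

\smallskip\noindent
\emph{Case 3: the reactants are a vertex, its neighbours and its antipode.} Besides relabelling, two operations preserve the hypotheses, the affine relations and the sign of the product in \eqref{eq:goal}. The first reflects a coordinate $i$: it replaces $\alpha_{ij},\beta_{ij},u_i$ by $1-\alpha_{ij},1-\beta_{ij},-u_i$ for all $j$. This negates a row of $\cN$ and multiplies $r$ by $e^{-u_i}$. The second replaces $(v,u,r)$ by $(v\circ r,-u,1/r)$. Using them, we may assume that
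\[
(\alpha_1,\dots,\alpha_5)=(100,\,010,\,001,\,000,\,111),\qquad u_1\le u_2\le u_3,\qquad u_2\le0 .
\]
Then $r=(r_1,r_2,r_3,1,r_1r_2r_3)$ with $r_1\le r_2\le1$. For $w=(-1,-1,-1,2,1)$, expansion gives
\[
w\cdot r=A+B,\qquad w\cdot(1/r)=\frac{A}{r_1r_3}+\frac{B}{r_1r_2r_3},
\]
where
\[
A:=(1-r_1)(1-r_3),\qquad B:=(1-r_2)(1-r_1r_3).
\]
So \eqref{eq:goal} holds if $AB\ge0$. Suppose that $AB<0$. Then $r_1\le r_2<1$ and $r_1r_3<1<r_3$, whence
\[
r_1\le r_2,\qquad r_5<r_2,\qquad r_3>r_2,\qquad r_4>r_2 .
\]
By \eqref{eq:pair}, we have
\begin{equation}\label{eq:row}
\sum_{j=1}^5\cN_{ij}\,v_j\,(r_j-r_2)=0\qquad(i=1,2,3).
\end{equation}
Take $i=1$. The sign rule gives $\cN_{11},\cN_{15}\le0$ and $\cN_{13},\cN_{14}\ge0$. So every term of \eqref{eq:row} is nonnegative, and therefore zero. Thus $\cN_{13}=\cN_{14}=\cN_{15}=0$. Since $\cN v=0$ and $\cN$ has rank three, its first row is a nonzero multiple of $(v_2,-v_1,0,0,0)$. The vanishing of the term $j=1$ now forces $r_1=r_2$.

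Take $i=2$. The terms $j=1,2$ of \eqref{eq:row} vanish, and the sign rule gives $\cN_{25}\le0$ and $\cN_{23},\cN_{24}\ge0$. As before, $\cN_{23}=\cN_{24}=\cN_{25}=0$. So the second row is also a multiple of $(v_2,-v_1,0,0,0)$, contradicting $\operatorname{rank}\cN=3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:opposite}]
Put $v':=v(\kappa,y)=v\circ r$. Since $S=\R^3$ and both states are nondegenerate, $M(v)$ and $M(v')$ are invertible by \eqref{eq:jac}. By \eqref{eq:const}, the $r_j$ are not all equal. So $v$ and $v'$ are linearly independent vectors in $\ker\cN$. This kernel has dimension $m-3$, so $m=5$.

Choose a $2\times5$ matrix $L$ with $L\,(v\mid v')=I_2$, and let $T$ be the $5\times5$ matrix obtained by placing $\cN$ above $L$. Then
\[
T\diag(v)\bigl(\cY^\top\mid\one\mid r\bigr)=\begin{pmatrix}M(v)&0\\ {*}&I_2\end{pmatrix},\qquad
T\diag(v')\bigl(\cY^\top\mid 1/r\mid\one\bigr)=\begin{pmatrix}M(v')&0\\ {*}&I_2\end{pmatrix}.
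\]
Exchanging two columns shows that $\det(\cY^\top\mid1/r\mid\one)=-D(1/r)$. Taking determinants and applying Lemma~\ref{lm:ineq}, we obtain
\[
\det M(v)\,\det M(v')=-(\det T)^2\Bigl(\prod_{j=1}^5v_jv'_j\Bigr)D(r)\,D(1/r)\le0 .
\]
The left-hand side is nonzero, so it is negative. By \eqref{eq:jac}, it has the same sign as $\det\Jac_f(\kappa,x)\cdot\det\Jac_f(\kappa,y)$.
\end{proof}

\end{document}
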